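\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}

\title[NSP shocks of arbitrary amplitude]{Spectral stability and instability of Navier--Stokes--Poisson shock profiles of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study shock profiles of the one-dimensional isothermal Navier--Stokes--Poisson system with no restriction on their amplitude. We prove that (i) every Lax shock has a unique profile, (ii) the zero eigenvalue of the linearized operator is always simple, (iii) the profile is monotone exactly when an explicit inequality holds, and (iv) every monotone profile is spectrally stable. Stability does not extend to all profiles: for every ion temperature, we prove that there are profiles with an eigenvalue of positive real part. The stability proof is an exact energy identity, obtained by taking the electron stress as an unknown. The instability comes from nearly peaked ion-acoustic solitary waves, which form the leading edge of the profile at small viscosity.
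\end{abstract}
\maketitle

\section{Introduction}

In Lagrangian mass coordinates, viscous isothermal ions in a background of Boltzmann electrons obey the Navier--Stokes--Poisson (NSP) system
\begin{equation}\label{NSP}
v_t-u_y=0,\qquad u_t+\Big(\frac Tv\Big)_y=\Big(\frac{\nu u_y}{v}\Big)_y-\frac{\phi_y}{v},\qquad -\varepsilon^2\Big(\frac{\phi_y}{v}\Big)_y=1-ve^\phi .
\end{equation}
The unknowns are the specific volume $v$, the velocity $u$ and the potential $\phi$. The temperature $T$, the viscosity $\nu$ and the Debye length $\varepsilon$ are positive constants.

Shim \cite{Shim} proved that sufficiently weak shock profiles of \eqref{NSP} are spectrally stable and have a simple zero eigenvalue. We ask whether the smallness assumption can be removed. For existence, uniqueness and simplicity, it can. Stability holds throughout the range in which the profile is monotone, and we determine this range exactly. Stability for all amplitudes turns out to be false.

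\subsection{Shock profiles}
A \emph{shock profile} is a smooth solution $(\bar v,\bar u,\bar\phi)(x)$, $x=y-st$, with $\bar v>0$, that tends to $(v_\pm,u_\pm,-\ln v_\pm)$ as $x\to\pm\infty$ while its first derivatives tend to zero. By reflection it suffices to treat 2-shocks. Their Rankine--Hugoniot and Lax conditions are
\begin{equation}\label{RH}
v_+>v_->0,\qquad s=\sqrt{\frac{T+1}{v_+v_-}},\qquad u_+-u_-=-s(v_+-v_-).
\end{equation}
We use the following result as the starting point of a continuation argument.

\begin{lemma}[Duan, Liu and Zhang \cite{DLZ}]\label{small}
Fix $T,\nu,\varepsilon,v_-$. If \eqref{RH} holds and $v_+-v_-$ is small enough, there is a shock profile with $\bar v'>0$ and $\bar\phi'<0$.
\end{lemma}

\subsection{Linearized operator and spectral terminology}
Put $m=e^{\bar\phi}$ and
\begin{equation}\label{SK}
S=-\varepsilon^2\partial_x\frac1m\partial_x+\frac{\bar v}{m},\qquad K=\frac{T}{\bar v^2}+S^{-1}.
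\end{equation}
The operator $S:H^2\to L^2$ is positive and invertible. We show in Section~\ref{s:lin} that the linearization of \eqref{NSP}, acting on perturbations $(f,u)$ of $(\bar v,\bar u)$, is
\begin{equation}\label{L}
L\begin{pmatrix}f\\u\end{pmatrix}=\partial_x\begin{pmatrix}sf+u\\ su+Kf+\nu\big(u'/\bar v-\bar u'f/\bar v^2\big)\end{pmatrix}.
\end{equation}
It acts in $L^2\times L^2$ with domain $H^1\times H^2$, and it is the operator studied in \cite{Shim}. We write $\Omega=\{\Re\lambda\ge0\}\setminus\{0\}$. As in \cite{Shim}, the zero eigenvalue is called \emph{simple} if the Evans function $\mathcal D$, continued analytically to a neighborhood of the origin, has a simple zero there.

\subsection{Main results}
Define
\[
\kappa=\frac{\nu v_-}{\varepsilon}\sqrt{\frac{T+1}{v_+}},\qquad \beta=(T+1)\frac{v_+-v_-}{v_+}.
\]

\begin{theorem}\label{A}
Let $T,\nu,\varepsilon>0$, and let $(v_\pm,u_\pm,s)$ satisfy \eqref{RH}.
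\begin{enumerate}
\item[(i)] There is a shock profile, unique up to translation. It converges exponentially to its end states.
\item[(ii)] Zero is an eigenvalue of $L$, and $\mathcal D'(0)\ne0$.
\item[(iii)] The function $\bar v$ is monotone if and only if
\begin{equation}\label{M}
\kappa\ \ge\ \min_{0<g<1}\Big(\frac{g}{1-g^2}+\frac\beta g\Big).
\end{equation}
In that case $\bar v'>0$ and $\bar\phi'<0$.
\item[(iv)] If \eqref{M} holds, then $\sigma(L)\cap\{\Re\lambda\ge0\}=\{0\}$.
\end{enumerate}
\end{theorem}

As $v_+$ increases, $\kappa$ decreases and $\beta$ increases. Hence \eqref{M} has the form $v_+-v_-\le\delta_*$, and the inequality in \eqref{M} is strict for $v_+-v_-<\delta_*$. The choice $g^2=\beta/(1+\beta)$ shows that $\kappa\ge2\sqrt{\beta(1+\beta)}$ is sufficient. In particular, a shock of any given strength is stable once $\varepsilon/\nu$ is below an explicit bound.

\begin{theorem}\label{B}
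For every $T>0$ there is a nonempty open interval $\mathcal I_T\subset(1,1+1/T)$ with the following property. Suppose that \eqref{RH} holds, $v_+/v_-\in\mathcal I_T$ and $\varepsilon>0$. Then there are a compact set $\mathcal R\subset\{\Re\lambda>0\}$ and a sequence of viscosities $\nu\to0$ for which $L$ has an eigenvalue in $\mathcal R$.
\end{theorem}

\begin{remark}
For large $T$, the unstable shocks in Theorem~\ref{B} have arbitrarily small relative strength. The smallness threshold for $v_+/v_--1$ in \cite{Shim} therefore cannot be uniform in the parameters. We do not claim that \eqref{M} is necessary for stability, and we do not locate the stability boundary among non-monotone profiles.
\end{remark}

\subsection{Relation to previous work}
Weak profiles were constructed in \cite{DLZ} and shown there to be stable under zero-mass perturbations. Kang, Kwon and Shim \cite{KKS} removed the zero-mass condition. Duan and Li \cite{DL} and Li and Yuan \cite{LY} recently included heat conduction. These works, like \cite{Shim}, assume small amplitude, and we know of no earlier result for large NSP shocks. Our computation of $\mathcal D'(0)$ follows \cite{Shim,MZ}. The new point in it is transversality at every amplitude, which we obtain from the theory of cooperative systems \cite{Smith}.

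For barotropic Navier--Stokes shocks, stability at arbitrary amplitude was proved by Matsumura and Wang \cite{MW}, Vasseur and Yao \cite{VY}, and He and Huang \cite{HH}. We borrow from \cite{VY,HH} the use of the effective velocity in anti-derivative variables.

Less is known about oscillatory shocks. Chen, Eun, Kang and Shen \cite{CEKS} proved stability of a range of them for the KdV--Burgers equation. Pego, Smereka and Weinstein \cite{PSW} found numerically that generalized KdV--Burgers shocks can be unstable at small viscosity when the underlying solitary wave is unstable. Theorem~\ref{B} proves such a phenomenon for \eqref{NSP}. The instability criterion for solitary waves in Lemma~\ref{zero} is that of Pego and Weinstein \cite{PW}. Bae and Kwon \cite{BK} derived it for the Euler--Poisson system and examined it numerically. Lemma~\ref{Q} shows that it is met near the peaked wave. A similar change of sign occurs for the Fornberg--Whitham equation \cite{DLL}.

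\subsection{Main ideas of the proof}
We use the electron stress $P=e^\phi-\varepsilon^2\phi_y^2/(2v^2)$ in place of $\phi$. This has two consequences. First, the profile equations become cooperative when $x$ is reversed, which gives uniqueness and transversality. Second, the linearized pressure is the positive operator $K$, and $[\partial_x,K]\le0$ along a monotone profile. An energy estimate with the weight $K^{-1}$ then has no error terms.

For small $\nu$, the profile is a train of oscillations whose leading ones are close to a solitary wave. If that wave has an unstable eigenvalue $\lambda_0$, each leading oscillation contributes a zero near $\lambda_0$ to a truncated Evans function. The difficulty is that the rest of the train, of length about $1/\nu$, is not under control near $\lambda_0$. We analyze it only for large $\lambda$, where its contribution has an expansion in powers of $\nu$. If there were no unstable eigenvalue, analytic continuation would force the number of leading oscillations to have such an expansion too. That number, however, contains a term $\nu\ln\nu$.

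\medskip
\emph{Plan of the paper.} Section~\ref{s:lin} reformulates the problem. Section~\ref{s:prof} proves parts (i) and (iii) of Theorem~\ref{A}. Sections~\ref{s:ess} and~\ref{s:pt} prove part (iv), and Section~\ref{s:zero} proves part (ii). Theorem~\ref{B} is proved in Section~\ref{s:inst}, with two lemmas deferred to the appendices.

\section{Linearization about the profile}\label{s:lin}

For any $v_*>0$, replace $(t,y,v,e^\phi,\nu)$ by $\big(t/(\varepsilon\sqrt{v_*}),\,y\sqrt{v_*}/\varepsilon,\,v/v_*,\,v_*e^\phi,\,\nu\sqrt{v_*}/\varepsilon\big)$. This sets $\varepsilon=1$, preserves $\kappa$ and $\beta$, and multiplies the spectrum by a positive constant. From now on $\varepsilon=1$, and we may normalize either $v_-$ or $v_+$ to be $1$.

Let $E=\phi_y/v$ and $P=e^\phi-E^2/2$. The Poisson equation gives $P_y=E$, so the last two equations of \eqref{NSP} become
\begin{equation}\label{stress}
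u_t+(T/v+P)_y=\nu(u_y/v)_y,\qquad P_{yy}=v\big(P+P_y^2/2\big)-1 .
\end{equation}
We now drop the bars on the profile, except on $\bar u$. Since $\bar u'=-sv'$, profiles are the solutions $U=(v,P,E)$ of
\begin{equation}\label{ode}
\nu s\,v'=v\big(\Pi(v)-P\big),\qquad P'=E,\qquad E'=vm-1,\qquad m=P+E^2/2>0,
\end{equation}
that join $U_-$ to $U_+$. Here $U_\pm=(v_\pm,P_\pm,0)$, $P_\pm=1/v_\pm$, and
\[
\Pi(v)=s^2(v_++v_--v)-\frac Tv,\qquad a(v):=-\Pi'(v)=s^2-\frac T{v^2}.
\]
We note that
\begin{equation}\label{ids}
m'=vmE,\qquad v\Pi(v)-1=s^2(v_+-v)(v-v_-).
\end{equation}
In particular, $U_\pm$ are the only equilibria. Differentiation also gives a Lyapunov function:
\begin{equation}\label{H}
H:=v\big(\Pi(v)-P\big)+\frac{s^2v^2}2-T\ln v+\ln m,\qquad H'=\nu s\frac{(v')^2}{v}.
\end{equation}

Let $f$ and $p$ be the perturbations of $v$ and $P$. The second equation of \eqref{stress} linearizes to $p''=mf+vp+vEp'$. By \eqref{ids}, this is $Sp=-f$. The perturbation of $T/v+P$ is therefore $-Kf$, and \eqref{L} follows.

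Denote by $I$ and $J$ the two entries of the vector that is differentiated in \eqref{L}. From now on we write $y=f/v$ and $q=p'/m$. The eigenvalue problem for $L$ is then equivalent to
\begin{equation}\label{five}
\begin{gathered}
I'=\lambda vy,\qquad J'=\lambda(I-svy),\qquad p'=mq,\qquad q'=vy+\frac vm p,\\
\nu s\,y'=sI-J-p-(av-\nu\lambda)y .
\end{gathered}
\end{equation}
For $\lambda=0$ and $I=J=0$, this reduces to the variational system of \eqref{ode}:
\begin{equation}\label{var}
\nu s\,y'=-avy-p,\qquad p'=mq,\qquad q'=vy+\frac vmp .
\end{equation}

\section{Shock profiles of arbitrary amplitude}\label{s:prof}

At $U_\pm$, the eigenvalues of \eqref{var} are the roots of
\[
\chi_\pm(\gamma)=(\nu s\gamma+av)(v-\gamma^2)-1,\qquad v=v_\pm,
\]
and the eigenvectors are $(y,p,q)=(\gamma^2-v,1,v\gamma)$. We have $\chi_\pm(-\infty)=+\infty$, $\chi_\pm=-1$ at $\gamma^2=v_\pm$, and $\chi_-(0)<0<\chi_+(0)$. So the roots of $\chi_+$ satisfy
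\[
\gamma_2<-\sqrt{v_+}<\gamma_1<0<\gamma_3 .
\]
Likewise, $\chi_-$ has a root $\gamma_2^-<-\sqrt{v_-}$. The product of the three roots of $\chi_-$ is negative, and their second symmetric function is $-v_-$. The other two roots therefore have positive product and positive sum, and hence positive real parts.

Both equilibria are thus hyperbolic, and every profile converges exponentially. We use below that a decaying solution of a linear system with exponentially convergent coefficients is asymptotic to a solution of the limiting system \cite[Chapters 3 and 13]{CL}.

\subsection{Existence}
Let $v_0=T/(s^2(v_++v_-))$, so that $v_0<v_-$ and $\Pi(v_0)<0$. Put
\[
\mathcal B=\{v_0<v<v_+,\ P_+<P<1/v_0\}.
\]
Follow an orbit on the stable manifold of $U_+$ as $x$ decreases. It satisfies $H<H(U_+)$. This bounds $m$, so the orbit remains bounded while it is in $\mathcal B$. We examine the ways in which it can first reach $\partial\mathcal B$.
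\begin{itemize}
\item It cannot reach $v=v_0$, because $v'<0$ there.
\item It cannot reach the edge $v=v_+$, $P=P_+$, because $H\ge H(U_+)$ there.
\item It crosses $v=v_+$, $P>P_+$ transversally, because $v'<0$ there.
\item It crosses $P=1/v_0$ and $P=P_+$ transversally. Indeed, $E=0$ would give $P''>0$ on the first face and $P''<0$ on the second, which is impossible at a first contact from inside.
\end{itemize}
Hence the orbits that leave through $P=P_+$, and those that leave through $\{v=v_+\}\cup\{P=1/v_0\}$, form two disjoint open sets.

The local stable manifold of $U_+$ is a graph over the $(v,P)$-plane. Take a small arc on it that runs inside $\mathcal B$ from the face $v=v_+$ to the face $P=P_+$. At the second endpoint, $U-U_+$ is to leading order a positive multiple of the eigenvector for $\gamma_1$ minus the eigenvector for $\gamma_2$. So $E>0$ there. Points near the two endpoints therefore belong to different open sets.

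By connectedness, some orbit through the arc never leaves $\mathcal B$. By \eqref{H} and LaSalle's principle, it tends to an equilibrium with $H<H(U_+)$. This equilibrium is $U_-$.

\subsection{Uniqueness and transversality}
Let $\mathcal C=\{y\ge0,\ p\ge0,\ q\le0\}$. The eigenvectors for $\gamma_2$ and $\gamma_2^-$ lie in its interior.

\begin{lemma}\label{cone}
Let $Z$ be a bounded solution of \eqref{var} along a profile, or let $Z=(\ln v_1-\ln v_2,P_1-P_2,E_1-E_2)$ for two profiles. Then $Z(x)\notin\pm\mathcal C\setminus\{0\}$ for every $x$.
\end{lemma}

\begin{proof}
In the variable $-x$, the system \eqref{var} for $(y,p,-q)$ has nonnegative off-diagonal coefficients. The same is true of the linear system for the difference of two profiles, because
\[
v_1m_1-v_2m_2=m_1(v_1-v_2)+v_2(P_1-P_2)+\tfrac12v_2(E_1+E_2)(E_1-E_2).
\]
Thus $\mathcal C$ is invariant as $x$ decreases. The limiting matrix at $-\infty$ is irreducible, with Perron root $-\gamma_2^->0$. Pairing with its positive left eigenvector shows that every nonzero solution in $\mathcal C$ grows exponentially as $x\to-\infty$.
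\end{proof}

It follows that no nonzero $Z$ as in the lemma is $o(e^{\gamma_1x})$ at $+\infty$. Otherwise it would be asymptotic to a multiple of the eigenvector for $\gamma_2$, and so would enter $\pm\mathcal C$. Since $Z_0=(v'/v,E,E'/m)$ solves \eqref{var}, we obtain the following.

\begin{lemma}[Transversality]\label{trans}
Every bounded solution of \eqref{var} is a multiple of $Z_0$.
\end{lemma}

Next, every profile satisfies $P>P_+$. If not, $P$ has a minimum with $P\le P_+$. At that point $E=0$ and $E'\ge0$, so Lemma~\ref{cone} applied to $Z_0$ gives $v'>0$. Then $\Pi(v)>P\ge1/v$. By \eqref{ids}, $v<v_+$, and so $P>P_+$. This is a contradiction.

Consequently, $U-U_+$ is asymptotic to a positive multiple of $e^{\gamma_1x}$ times a fixed vector. Any two profiles can therefore be translated so that their difference is $o(e^{\gamma_1x})$, and then they coincide. This proves Theorem~\ref{A}(i).

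Transverse connections persist under perturbation. By Lemma~\ref{trans} and uniqueness, the suitably translated profile thus depends continuously on $v_+$, uniformly in $x$.

\subsection{Monotonicity}
Normalize $v_-=1$. Then $\kappa=\nu s$ and $a(1)=1-\beta$. Condition \eqref{M} says exactly that $\chi_-$ has a root in $(0,1)$. The functions $\eta=v'/v$ and $F=-P'$ satisfy
\begin{equation}\label{etaF}
\kappa\eta'+av\eta=F,\qquad SF=v\eta .
\end{equation}
If $v'\ge0$, the maximum principle gives $F>0$. The first equation then gives $\eta>0$, since $\eta'$ would vanish at a zero of $\eta$. So a monotone profile has $v'>0$ and $\phi'=-vF<0$.

Suppose that the profile is monotone. Since $F$ has one sign, the leading exponent $\gamma$ of $Z_0$ at $-\infty$ is real and positive. Moreover $\eta/F\to1-\gamma^2$, so $\gamma\le1$. As $\chi_-(1)\neq0$, condition \eqref{M} holds.

For the converse, let $v_+<1+\delta_*$. Then $\chi_-$ has two roots $0<\gamma_a<\gamma_b<1$, and it is positive between them.

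\begin{lemma}\label{slow}
If the profile is monotone, then $Z_0$ is not $O(e^{\gamma_bx})$ as $x\to-\infty$.
\end{lemma}

\begin{proof}
Assume that it is. Fix $g\in(\gamma_a,\gamma_b)$, and put $\tilde\eta=e^{-gx}\eta$ and $\tilde F=e^{-gx}F$. These functions decay exponentially at both ends. Multiply the equations \eqref{etaF} by $e^{-2gx}v\eta$ and $e^{-2gx}F$, respectively, and integrate. This gives
\begin{equation}\label{two}
\int v\tilde\eta\tilde F=\int v\Big(\kappa g+av-\frac{\kappa\eta}2\Big)\tilde\eta^2=\int\frac{(\tilde F')^2+(v-g^2)\tilde F^2}{m}.
\end{equation}

We have $v>1$ and $m<1$. From $(\ln m)'=vP'\le P'$ we get $1-P\le-\ln m$. Also $1-P<1$. Using the first bound when $m\ge1/2$ and the second otherwise, we obtain $1-P\le2(1-m)$.

Next, $\kappa\eta=\Pi(v)-P$, and $\Pi(v)-1\le av-a(1)$, where the right side is nonnegative. Since $\chi_-(g)>0$, it follows that
\[
\kappa g+av-\frac{\kappa\eta}{2}\ge\kappa g+a(1)-(1-m)>\frac1{1-g^2}-(1-m)\ge\frac m{1-g^2}.
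\]
Adding the two identities in \eqref{two}, we find
\[
2\int v\tilde\eta\tilde F>\int v\Big(\frac{m}{1-g^2}\tilde\eta^2+\frac{1-g^2}{m}\tilde F^2\Big)\ge2\int v\tilde\eta\tilde F,
\]
a contradiction.
\end{proof}

Consider the set of $v_+\in(1,1+\delta_*)$ for which the profile is monotone. It is nonempty by Lemma~\ref{small}, and relatively closed by continuity.

It is also open. By Lemma~\ref{slow}, a monotone profile approaches $U_-$ along the eigenvector for $\gamma_a$, and we know that it approaches $U_+$ along the eigenvector for $\gamma_1$. These are the slow directions of the two nodes. A narrow cone about each is therefore locally invariant for the direction of $Z_0$ as the equilibrium is approached, also for nearby $v_+$. In these cones $y\ne0$. On the remaining compact interval, $v'>0$ persists by continuity.

The set is thus the whole interval, and the endpoint $v_+=1+\delta_*$ follows by continuity. This proves Theorem~\ref{A}(iii).

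\section{Essential spectrum bounds}\label{s:ess}

\begin{proposition}\label{ess}
For every profile, each $\lambda\in\sigma(L)\cap\Omega$ is an eigenvalue.
\end{proposition}

\begin{proof}
The eigenvalues $\mu$ of the limiting matrices of \eqref{five} solve
\begin{equation}\label{disp}
\Big[(\lambda-s\mu)^2-\mu^2\Big(\frac T{v^2}+\frac{\nu(\lambda-s\mu)}v\Big)\Big]v(v-\mu^2)=\mu^2,\qquad v=v_\pm .
\end{equation}
If $\mu=0$, then $\lambda=0$. If $\mu=i\xi$ with $\xi\in\R\setminus\{0\}$, then $\lambda-is\xi$ solves a quadratic equation with positive coefficients, so $\Re\lambda<0$. Both matrices are therefore hyperbolic on $\Omega$.

For small $\lambda$, three roots are close to those of $\chi_\pm$. The other two are $\lambda/(s+c)+O(\lambda^2)$ and $\lambda/(s-c)+O(\lambda^2)$, where $c=c_\pm:=\sqrt{T+1}/v_\pm$. Since $c_+<s<c_-$, each matrix has exactly two stable eigenvalues for small $\lambda>0$, and hence on the connected set $\Omega$. By Palmer's theorem \cite[Section~3]{San}, the system \eqref{five} defines a Fredholm operator $H^1\to L^2$ of index zero.

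If $\lambda$ is not an eigenvalue, this operator is invertible. The equation $(L-\lambda)(f,u)=(F_1,F_2)$ is \eqref{five} with $F_1$, $F_2$ and $\nu F_1/v$ added to the equations for $I$, $J$ and $y$. Its solution has $f,u\in H^1$, and the definition of $J$ gives $u\in H^2$. Hence $\lambda\notin\sigma(L)$.
\end{proof}

\section{Point spectrum bounds}\label{s:pt}

Together with Proposition~\ref{ess} and Theorem~\ref{A}(ii),(iii), the next result proves Theorem~\ref{A}(iv).

\begin{proposition}
If $v'\ge0$ and $m'\le0$, then $L$ has no eigenvalue in $\Omega$.
\end{proposition}

\begin{proof}
Let $L(f,u)=\lambda(f,u)$ with $\lambda\in\Omega$. The functions $\Phi=I/\lambda$ and $\Psi=J/\lambda$ belong to $H^1$, and they satisfy $\Phi'=f$ and $\Psi'=u$. We have
\[
(\lambda-s\partial_x)\frac fv=\frac{u'}v-\frac{\bar u'f}{v^2}.
\]
So the effective velocity $W=\Psi-\nu f/v$ satisfies
\begin{equation}\label{int}
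(\lambda-s\partial_x)\Phi=W'+\nu(f/v)',\qquad(\lambda-s\partial_x)W=Kf .
\end{equation}

The operator $K$ is bounded and self-adjoint, with $K\ge T/\sup v^2$. Let $h=K^{-1}W$ and $k=S^{-1}h$. Then $h=v^2(W-k)/T\in H^1$. Take the real parts of the inner products of the two equations \eqref{int} with $\Phi$ and $h$, respectively. Since $2\Re\langle(Kh)',h\rangle=\langle[\partial_x,K]h,h\rangle$, we get
\begin{align*}
\Re\lambda\,\|\Phi\|^2+\nu\int\frac{|f|^2}v&=-\Re\langle W,f\rangle,\\
\Re\lambda\,\langle Kh,h\rangle-\frac s2\langle[\partial_x,K]h,h\rangle&=\Re\langle W,f\rangle .
\end{align*}
By \eqref{SK}, $[\partial_x,K]=-2Tv'/v^3-S^{-1}[\partial_x,S]S^{-1}$. The sum of the two identities is therefore
\[
\Re\lambda\big(\|\Phi\|^2+\langle Kh,h\rangle\big)+\nu\int\frac{|f|^2}{v}+\frac s2\int\Big(\frac{2Tv'}{v^3}|h|^2+\Big(\frac1m\Big)'|k'|^2+\Big(\frac vm\Big)'|k|^2\Big)=0 .
\]
Every term is nonnegative, so $f=0$. Then $u'=\lambda f-sf'=0$, and so $u=0$.
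\end{proof}

\section{Simplicity of the zero eigenvalue}\label{s:zero}

Translation invariance gives $L(v',\bar u')=0$. For $\lambda$ near $0$, the conjugation lemma \cite[Lemma~3.1]{MZ} transforms \eqref{five} on each half-line into its limiting system. The transformation is analytic in $\lambda$ and tends exponentially to the identity. It provides the following analytic solutions:
\begin{itemize}
\item $Z_1^+,Z_2^+$, associated with $\gamma_1,\gamma_2$;
\item $Z_3^-,Z_4^-$, associated with the two unstable roots of $\chi_-$;
\item $Z_5^-$, associated with the root $\mu=\lambda/(s+c_-)+O(\lambda^2)$, normalized so that $f\sim e^{\mu x}$ at $-\infty$.
\end{itemize}
For small $\lambda$ with $\Re\lambda>0$, these span the solutions that decay at $+\infty$ and at $-\infty$. The Evans function is
\[
\mathcal D(\lambda)=\det(Z_1^+,Z_2^+,Z_3^-,Z_4^-,Z_5^-)|_{x=0}.
\]
Other choices of analytic bases or coordinates multiply it by a nonvanishing factor. We choose the bases so that, at $\lambda=0$, both $Z_1^+$ and $Z_3^-$ equal the translation mode $Z_0$, extended by $I=J=0$. Then $\mathcal D(0)=0$ and
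\[
\mathcal D'(0)=\det\big(\partial_\lambda Z_1^+-\partial_\lambda Z_3^-,\,Z_2^+,\,Z_0,\,Z_4^-,\,Z_5^-\big)\big|_{x=0,\,\lambda=0}.
\]

At $\lambda=0$, the components $(I,J)$ of a solution are constant. They vanish for $Z_2^+,Z_0,Z_4^-$, and they equal $(s+c_-)(1,c_-)$ for $Z_5^-$. Now differentiate the first two equations of \eqref{five} in $\lambda$, and integrate from $\pm\infty$. This shows that the first column has $(I,J)=-(v_+-v_-)(1,-s)$. The determinant is thus block triangular, and
\[
\mathcal D'(0)=\pm(v_+-v_-)(s+c_-)^2\det(Z_2^+,Z_0,Z_4^-).
\]
The last determinant is taken in the components $(y,p,q)$. If it vanished, \eqref{var} would have a bounded solution independent of $Z_0$, contrary to Lemma~\ref{trans}. This proves Theorem~\ref{A}(ii).

\section{Unstable shock profiles}\label{s:inst}

In this section we normalize $v_+=1$. Then $s>\sqrt{T+1}$, $v_-=(T+1)/s^2$, and $\Pi(v)=1-s^2(v-1)-T(1/v-1)$.

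\subsection{The inviscid solitary wave}
The phase portrait in this paragraph is classical; see \cite{BK} and the references there. Let $v_s=\sqrt T/s$, so that $a>0$ for $v>v_s$. When $\nu=0$, we solve $\Pi(v)=P$ for $v>v_s$. Then \eqref{ode} becomes a planar field $X_0$ for $Y=(P,E)$, with the first integral $H_0=s^2v^2/2-T\ln v+\ln m$. On the level set through the saddle $Y_+=(1,0)$, we have
\[
m=M(v):=v^Te^{s^2(1-v^2)/2},\qquad E^2/2=G(v):=M(v)-\Pi(v),\qquad G_v=a(1-vM).
\]
On the axis $E=0$ we have $dH_0/dv=a(v\Pi-1)/\Pi$, and $G$ has the sign of $H_0(Y_+)-H_0$. By \eqref{ids}, $G(v_s)\le0$ therefore implies $v_s<v_-$. If $G(v_s)<0$, the saddle has a homoclinic loop, which is the solitary wave. Its interior is filled with periodic orbits around the nondegenerate center $Y_-=(P_-,0)$.

The value $G(v_s)$ is negative at $s=\sqrt{T+1}$ and tends to $+\infty$ as $s\to\infty$. Let $s_T$ be its first zero. For $\sqrt{T+1}<s<s_T$, define on the solitary wave
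\[
Q(s)=s\int_\R(v-1)^2\,dx .
\]

\begin{lemma}\label{Q}
$Q'(s)\to-\infty$ as $s\uparrow s_T$.
\end{lemma}

\begin{proof}
First let $s=s_T$ and $v=v_s=1-\eta$. Then $M=\Pi=1+z$ with $z=s^2\eta^2$, and $vM<1$ by \eqref{ids}. Moreover,
\[
\frac{2z}{2+z}\le\ln M=s^2\int_v^12t\ln\frac1t\,dt\le s^2\int_v^1(1-t^2)\,dt=z\Big(1-\frac\eta3\Big).
\]
Hence $z\ge2\eta/(3-\eta)>\eta/(2-\eta)$. Equivalently,
\[
\vartheta:=M(1+v)-2>0 .
\]
Put $\delta(s)=-G(v_s)$. Since $G_v(v_s)=0$, we have $\delta'(s_T)=-\partial_sG=-s\eta\vartheta<0$.

For $s$ near $s_T$, the point $v_s$ is a nondegenerate minimum of $G$. So $G=t^2-\delta$ in a smooth coordinate $t$ that increases with $v$. Let $g(t,s)=(1-v)^2/(1-vM)$. Since $M_v(v_s)=0$, at $t=0$ and $s=s_T$ we have $\partial_vg=\eta\vartheta/(1-vM)^2$. Hence $g_t(0,s_T)>0$.

On each half of the loop, $|dx|=a\,dv/\sqrt{2G}$. Fix a small $t_0>0$. The part of $Q$ that comes from $t\ge t_0$ is smooth in $s$ up to $s_T$. The remaining part is
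\[
2\sqrt2\,s\int_{\sqrt\delta}^{t_0}\frac{g(t,s)\,t\,dt}{\sqrt{t^2-\delta}}=2\sqrt2\,s\int_0^{\sqrt{t_0^2-\delta}}g\big(\sqrt{\tau^2+\delta},s\big)\,d\tau .
\]
Differentiating, we obtain $Q'(s)=2^{-1/2}s\,\delta'(s)\,g_t(0,s)\ln(1/\delta)+O(1)$.
\end{proof}

We let $\mathcal I_T$ be the set of ratios $v_+/v_-=s^2/(T+1)$, where $s$ ranges over an interval $(s_0,s_T)$ on which $Q'<0$. The inequality $v_s<v_-$ gives $\mathcal I_T\subset(1,1+1/T)$. Fix such an $s$. Fix also a compact neighborhood $\mathcal U$ of the closed region bounded by the loop, on which $a>0$ and $m>0$.

When $\nu=0$, the last equation of \eqref{five} gives $f=vy=(sI-J-p)/a$. What remains is a system for $Z=(I,J,p,q)$, with coefficients that depend on $Y\in\mathcal U$. Consider the Hermitian form
\[
\mathcal F=\frac T{v^2}|I|^2+|J+p|^2+\Re(p\bar q),
\]
which has signature $(3,1)$. We claim that there is a large $\lambda_1>0$ such that, for $\lambda$ in a small closed disc $B$ about $\lambda_1$,
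\begin{equation}\label{form}
\mathcal F'\ge c|Z|^2\qquad\text{along all orbits in }\mathcal U .
\end{equation}
To see this, put $\mathbf w=(I,J+p)^{\mathrm{tr}}$ and $\mathbf M=\left(\begin{smallmatrix}s&1\\T/v^2&s\end{smallmatrix}\right)$. Then $\mathbf w'=\lambda\mathbf M^{-1}\mathbf w+(0,mq)^{\mathrm{tr}}$ and $f=O(|\mathbf w|)$. The matrix $\operatorname{diag}(T/v^2,1)\mathbf M^{-1}$ is symmetric and positive definite because $a>0$. For real $\lambda>0$, therefore,
\[
\mathcal F'\ge(c\lambda-C)|\mathbf w|^2-C|\mathbf w|(|p|+|q|)+m|q|^2+\frac vm|p|^2 .
\]
This proves \eqref{form} at a large $\lambda_1$, and then on $B$ by continuity.

By \eqref{disp} with $\nu=0$, the matrices at $Y_\pm$ are hyperbolic for $\Re\lambda>0$. By \eqref{form}, each has exactly one stable eigenvalue $\mu^\pm(\lambda)$. The corresponding eigenvector has $p\ne0$. Along the solitary wave, take the solution with $p\sim e^{\mu^+x}$ at $+\infty$, and define
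\[
d(\lambda)=\lim_{x\to-\infty}e^{-\mu^+x}p(x).
\]
This function is analytic for $\Re\lambda>0$. It is also analytic near $0$. Indeed, at $\lambda=0$ the eigenvalues at the saddle are $-k,0,0,k$ with $k^2=1-1/a(1)$, and $\mu^+(0)=-k$ is simple.

\begin{lemma}\label{zero}
The function $d$ has no zero in $B$, and it has a zero $\lambda_0\in(0,\lambda_1)$.
\end{lemma}

\begin{proof}
For $\lambda\in B$, the form $\mathcal F$ increases to $0$ as $x\to+\infty$. So $\mathcal F<0$ everywhere, $p$ never vanishes, and $Z$ does not decay at $-\infty$. Hence $d\ne0$ on $B$, and $d(\lambda_1)>0$.

Center the solitary wave so that $P-1\sim Ae^{-k|x|}$, and multiply the solution by $-kA$. With $\partial^{-1}=-\int_x^\infty$, the equations read
\[
af+p=2s\lambda\,\partial^{-1}f-\lambda^2\partial^{-2}f,\qquad Sp=-f .
\]
Expand $(f,p)=\sum\lambda^i(f_i,p_i)$, and let $w=v-1$. Then $(f_0,p_0)=(v',P')$ and $af_1+p_1=2sw$. Differentiating the solitary wave equations in $s$ shows that $(f_1,p_1)$ equals $-\partial_s(v,P)$ plus a multiple of $(f_0,p_0)$. Thus $p_0$ and $p_1$ decay at $-\infty$, and $d=d_2\lambda^2+O(\lambda^3)$. It follows that, as $x\to-\infty$,
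\[
p_0=kAe^{kx}(1+o(1)),\qquad p_2=-kAe^{-kx}(d_2+o(1)),
\]
with the corresponding formulas for the derivatives.

At second order, $af_2+p_2=2s\partial^{-1}f_1-\partial^{-1}w$. Since $af_0+p_0=0$, we get
\[
f_0\big(2s\partial^{-1}f_1-\partial^{-1}w\big)=f_0p_2-f_2p_0=\Big(\frac{p_2p_0'-p_0p_2'}m\Big)'.
\]
The left side has integral $\int(2sw\,\partial_sv+w^2)=Q'(s)$. The right side has integral $2k^3A^2d_2$. Hence $d_2<0$, and $d$ changes sign in $(0,\lambda_1)$.
\end{proof}

Let $n\ge1$ be the multiplicity of $\lambda_0$. We fix three sets, none of which depends on $\nu$:
\begin{itemize}
\item a small circle $\Gamma$ about $\lambda_0$ that encloses no other zero of $d$;
\item a bounded connected open set $\mathcal O\supset\Gamma\cup B$, with closure in $\{\Re\lambda>0,\ d\ne0\}$;
\item a compact rectangle $\mathcal R\subset\{\Re\lambda>0\}$ whose interior contains $\overline{\mathcal O}$.
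\end{itemize}

\subsection{Reduction for small viscosity}
Write \eqref{five} as $Z'=\mathbf AZ+\mathbf by$, together with the equation for $y$. The relation $y=\ell Z$ is invariant if the row vector $\ell$ solves
\begin{equation}\label{ric}
\nu s\big(\ell'+\ell\mathbf A+(\ell\mathbf b)\ell\big)=(s,-1,-1,0)-(av-\nu\lambda)\ell .
\end{equation}
In \eqref{ode} and \eqref{ric}, the variables $v$ and $\ell$ are fast. Their critical manifold is normally attracting, because $av>0$. We apply Fenichel's theorem \cite{Fen}, first to \eqref{ode} and then to \eqref{ric}. For any prescribed $r$ and all sufficiently small $\nu$, it gives a locally invariant graph
\[
v=V(Y,\nu),\qquad\ell=\ell(Y,\lambda,\nu),\qquad Y\in\mathcal U,\quad\lambda\in\mathcal R .
\]
The graph is $C^r$ up to $\nu=0$ and contains the equilibria. Each construction below loses finitely many derivatives, and ``smooth'' means $C^{r'}$ with $r'$ as large as we wish.

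Let $X_\nu=X_0+\nu X_1+O(\nu^2)$ be the reduced planar field, and let $H_\nu=H_0+O(\nu)$ be the restriction of $H$. As $x$ decreases, the inner stable branch of $Y_+$ is trapped in the component of $\{H_\nu<H_\nu(Y_+)\}$ that contains $Y_-$. So it tends to $Y_-$. By Theorem~\ref{A}(i), it is the shock profile.

Along this orbit, $\partial_{\bar\lambda}\ell$ is a bounded solution of the linearization of \eqref{ric}. That equation is uniformly contracting, so $\partial_{\bar\lambda}\ell=0$. Thus the reduced system $Z'=(\mathbf A+\mathbf b\ell)Z$ is analytic in $\lambda$. It is an $O(\nu)$ perturbation of the inviscid system. In particular, \eqref{form} persists, and so do the simple stable eigenvalues $\mu^\pm$, which now depend on $\nu$.

Let $Z$ be the solution of the reduced system with $p\sim e^{\mu^+x}$ at $+\infty$, and define
\[
D_\nu(\lambda)=\lim_{x\to-\infty}e^{-\mu^-x}p(x),\qquad\lambda\in\mathcal R .
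\]
If $D_\nu(\lambda)=0$, then $Z$ decays exponentially at both ends, and $\lambda$ is an eigenvalue of $L$.

We next choose a section near the saddle. By the Morse lemma, there are local coordinates in which $H_0(Y_+)-H_0$ is a positive multiple of $\xi\zeta$, and the inside of the loop is $\xi,\zeta>0$. Straighten the invariant manifolds of the saddle by a smooth change of coordinates that is the identity at $\nu=0$. After rescaling and division by a positive function, the reversed field $-X_\nu$ takes the form
\begin{equation}\label{saddle}
\dot\xi=-\xi\big(1+\nu\sigma(\xi,\zeta,\nu)\big),\qquad\dot\zeta=\zeta\qquad\text{on }[0,1]^2 .
\end{equation}
This square can be taken as close to the saddle as we like. The eigenvalues of $X_\nu$ at $Y_+$ are the two bounded roots of $\chi_+$, namely $\pm k+\nu s/(2a(1)^2)+O(\nu^2)$. Hence
\[
b:=\sigma(0,0,0)\ne0 .
\]
Let $0=x_1>x_2>\cdots$ be the successive crossings of the section $\{\xi=1\}$ by the profile. Let $\rho_j$ be the value of $\zeta$ at $x_j$, and fix a small $\rho_*>0$.

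\begin{lemma}\label{count}
As long as $\rho_j\le2\rho_*$, we have $\rho_j\asymp j\nu$, $\rho_{j+1}-\rho_j\asymp\nu$ and $x_j-x_{j+1}=O(|\ln\nu|)$. There are $C^2$ functions $A_0,A_1$ near $\rho_*$ such that, when $\rho_j-\rho_*=O(\nu)$,
\[
j=\frac{A_0(\rho_j)}\nu+A_1(\rho_j)+\frac b{12}\,\nu\ln\nu+O(\nu).
\]
\end{lemma}

\begin{lemma}\label{avg}
Let $N\ge1$ be given, and let $r$ be large enough. Suppose that $\rho_j-\rho_*=O(\nu)$. Then $\int_{-\infty}^{x_j}|Y-Y_-|\,dx=O(1/\nu)$. Moreover, uniformly for $\lambda\in B$,
\[
\nu\int_{-\infty}^{x_j}\Big(\frac{p'}p-\mu^-\Big)dx=\varphi(\rho_j,\nu;\lambda)+O(\nu^N),
\]
where $\varphi$ is bounded in $C^N$ as a function of $(\rho,\nu)$ near $(\rho_*,0)$.
\end{lemma}

These lemmas are proved in Appendices~\ref{a:count} and~\ref{a:avg}. The next one describes the leading oscillations.

\begin{lemma}\label{front}
Let the square in \eqref{saddle}, then $\rho_*$, and then $\nu$ be sufficiently small. For $\lambda$ in a fixed neighborhood of $\overline{\mathcal O}$ and $\rho_j\le2\rho_*$,
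\[
p(x_j)=e^{\mu^+x_j}\,d(\lambda)^j\prod_{i=1}^j\big(1+\epsilon_i(\lambda)\big),
\]
where the $\epsilon_i$ are analytic and $|\epsilon_i|\le1/2$.
\end{lemma}

\begin{proof}
Translate the solitary wave so that it crosses the section at $x=0$. Let $\mathbf z$ be the value at $0$ of the solution that defines $d$. Its $p$-component tends to $d$ as the square shrinks. Also $Z(0)\to\mathbf z$ as $\nu\to0$. This gives the case $j=1$.

In the equation for $e^{-\mu^+x}Z$, the constant-coefficient flow at the saddle is bounded for decreasing $x$. It converges exponentially to the projection onto the $\mu^+$-eigenvector. On $[x_{j+1},x_j]$, the coefficients differ from their values at the saddle by at most $C(e^{-c(x-x_{j+1})}+e^{-c(x_j-x)})$. As $(\rho_j,\nu)\to0$, the two ends of this orbit segment converge to the two parts of the solitary wave on either side of the section.

By dominated convergence in the Duhamel series, the propagator of $e^{-\mu^+x}Z$ from $x_j$ to $x_{j+1}$ therefore tends to a rank-one map $Z\mapsto\omega(Z)\mathbf z$. Here $\omega(Z)=\lim_{x\to-\infty}e^{-\mu^+x}p(x)$, computed for the solution along the solitary wave that has the value $Z$ at $0$. In particular, $\omega(\mathbf z)=d\ne0$. By induction, $Z(x_j)$ stays in a narrow cone about $\mathbb C\mathbf z$, and each step multiplies $e^{-\mu^+x}p$ by a factor close to $d$.
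\end{proof}

\subsection{Proof of Theorem~\ref{B}}
Suppose that $L$ has no eigenvalue in $\mathcal R$ for all sufficiently small $\nu$ of the form $2^{-l}$, $l\in\mathbb N$. We consider only these values of $\nu$. Then $D_\nu$ has no zero in $\mathcal R$. Fix an integer $N\ge3$, to be chosen below in terms of $\mathcal O$, $B$ and $\Gamma$ alone.

Take $N$ consecutive indices $j$ with $\rho_j-\rho_*=O(\nu)$. For these indices $j+|x_j|=O(\nu^{-2})$. Let $\omega_j$ be the Lagrange weights for interpolation at $\rho_*$ from the nodes $\rho_j$. They are independent of $\lambda$, and they are bounded because the gaps between the nodes are comparable to $\nu$. By Lemma~\ref{count},
\begin{equation}\label{Theta}
\Theta(\nu):=\sum_j\omega_j\,j=\frac{A_0(\rho_*)}\nu+A_1(\rho_*)+\frac b{12}\,\nu\ln\nu+O(\nu).
\end{equation}

\emph{Step 1: a polynomial bound.} By Lemmas~\ref{count} and~\ref{avg}, $\int_{-\infty}^0|Y-Y_-|\,dx=O(\nu^{-2})$. Gronwall's inequality then gives $\ln|D_\nu|\le C\nu^{-2}$ on $\mathcal R$. For $\lambda\in B$, the function $p$ never vanishes, by \eqref{form}. So
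\begin{equation}\label{split}
D_\nu=e^{-\mu^-x_j}p(x_j)\exp\Big(-\int_{-\infty}^{x_j}\Big(\frac{p'}p-\mu^-\Big)dx\Big).
\end{equation}
Lemmas~\ref{avg} and~\ref{front} now give $\ln|D_\nu(\lambda_1)|\ge-C\nu^{-2}$. Since $\ln|D_\nu|$ is harmonic, Harnack's inequality and interior gradient estimates give $\partial_\lambda\ln D_\nu=O(\nu^{-2})$ on $\mathcal O$.

By Lemma~\ref{front}, the function
\[
\Xi_\nu=\partial_\lambda\ln D_\nu-\sum_j\omega_j\,\partial_\lambda\ln\big(e^{-\mu^-x_j}p(x_j)\big)
\]
is therefore analytic and $O(\nu^{-2})$ on $\mathcal O$. On $\Gamma$, the winding number of $D_\nu$ is $0$ and that of $p(x_j)$ is $jn$. Hence
\begin{equation}\label{wind}
\frac1{2\pi i}\oint_\Gamma\Xi_\nu\,d\lambda=-n\,\Theta(\nu).
\end{equation}

\emph{Step 2: removing the rest of the wave train.} Let $\mathsf T$ be the operator that replaces $\nu$ by $\nu/2$. The operator
\[
\Delta=\prod_{i=-1}^{N-2}(\mathsf T-2^{-i})
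\]
annihilates $\nu^{-1},1,\dots,\nu^{N-2}$. By \eqref{split}, on $B$ the function $-\Xi_\nu$ is the $\lambda$-derivative of the analytic function
\[
\sum_j\omega_j\int_{-\infty}^{x_j}\Big(\frac{p'}p-\mu^-\Big)dx=\frac{\varphi(\rho_*,\nu;\lambda)}\nu+O(\nu^{N-1}).
\]
Here we used Lemma~\ref{avg} and the interpolation error bound. By Taylor's theorem in $\nu$, applying $\Delta$ to this function gives $O(\nu^{N-1})$. By Cauchy's estimate, $\Delta\Xi_\nu=O(\nu^{N-1})$ on the concentric disc of half the radius.

The two-constants theorem provides $\theta\in(0,1)$, depending only on $\mathcal O$, $B$ and $\Gamma$, such that
\[
\Delta\Xi_\nu=O\big(\nu^{\theta(N-1)-2(1-\theta)}\big)\qquad\text{on }\Gamma .
\]
Choose $N$ so that this exponent is at least $2$. Then \eqref{wind} gives $\Delta\Theta=O(\nu^2)$.

\emph{Step 3: the contradiction.} Write $\Delta=(\mathsf T-\frac12)\Delta_1$, and set $\Theta_1=\nu^{-1}\Delta_1\Theta$. Step 2 says that $\Theta_1(\nu/2)-\Theta_1(\nu)=O(\nu)$. So $\Theta_1$ is bounded as $\nu\to0$. On the other hand, $\Delta_1$ annihilates $\nu^{-1}$ and $1$. So \eqref{Theta} gives
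\[
\Theta_1=\frac b{12}\prod_{i\ne1}\Big(\frac12-2^{-i}\Big)\ln\nu+O(1),
\]
which is unbounded because $b\ne0$. This contradiction proves Theorem~\ref{B}.\qed

\appendix

\section{Counting the leading oscillations}\label{a:count}

We prove Lemma~\ref{count}. Start \eqref{saddle} at $(1,\rho)$ with $c\nu\le\rho\le2\rho_*$. The orbit reaches $\zeta=1$ at time $\tau=\ln(1/\rho)$, at the point $\xi=\rho e^{w(\tau)}$, where
\[
\dot w=-\nu\,\sigma(e^{w-t},e^{t-\tau},\nu),\qquad w(0)=0 .
\]
Here $\nu\tau$ is small, and all derivatives of $\sigma(e^{w-t},e^{t-\tau},\nu)$ that we need in $(w,\tau,\nu)$ are bounded. Therefore
\[
w(\tau)=\nu w_1(\tau)+\nu^2w_2(\tau)+O(\nu^3\tau^C),
\]
where $w_2$ and its first two derivatives are $O(\tau^C)$. The first coefficient is
\[
w_1=-\int_0^{\tau/2}\big[\sigma(e^{-t},e^{t-\tau},0)+\sigma(e^{t-\tau},e^{-t},0)\big]dt .
\]
Differentiation gives $\partial_\tau^i(w_1+b\tau)=O(\sqrt\rho)$ for $i=1,2,3$.

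The transition from $\{\zeta=1\}$ back to $\{\xi=1\}$ is smooth. It is the identity at $\nu=0$, since $H_0$ is conserved. Composing the two maps, we get
\[
\rho_{j+1}=\rho_j+\nu R(\rho_j)+\nu^2R_1(\rho_j)+O(\nu^3),\qquad\rho_1=\nu R(0)+O(\nu^2).
\]
The function $R$ is $\rho w_1$ plus a smooth function. It follows that
\begin{gather*}
R=R(0)+b\rho\ln\rho+O(\rho),\qquad R'=O(\tau),\qquad R''=\frac b\rho+O(\rho^{-1/2}),\qquad R'''=O(\rho^{-2}),\\
R_1=O(1),\qquad R_1'=O(\tau^C),\qquad R_1''=O(\tau^C/\rho).
\end{gather*}
By \eqref{H}, $R(\rho)$ is a fixed positive multiple of $\oint(v')^2v^{-1}dx$, taken over the corresponding orbit of $X_0$. So $R\ge c>0$ on $[0,2\rho_*]$. This proves the first assertions of the lemma.

Define $A=\nu^{-1}A_0+A_1$, where
\[
A_0(\rho)=\int_0^\rho\frac1R,\qquad A_1(\rho)=\frac12\ln\frac{R(\rho)}{R(0)}-\int_0^\rho\frac{R_1}{R^2}.
\]
Then $A_0'''=-R''/R^2+O(\tau^C)$ and $A_1''=R''/(2R)+O(\tau^C)$. Also $A_0''''$ and $A_1'''$ are $O(\rho^{-2})$. In the Taylor expansion of $A(\rho_{i+1})-A(\rho_i)$, the terms of order $\nu$ cancel. What remains is
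\begin{align*}
A(\rho_{i+1})-A(\rho_i)&=1+\nu^2\Big(\frac14-\frac16\Big)(RR'')(\rho_i)+O\big(\nu^2\rho_i^{-1/2}+\nu^3\rho_i^{-2}\big)\\
&=1+\frac{b\nu}{12}\,\frac{\rho_{i+1}-\rho_i}{\rho_i}+O\big(\nu^2\rho_i^{-1/2}+\nu^3\rho_i^{-2}\big).
\end{align*}
Since $\rho_i\asymp i\nu$, the errors sum to $O(\nu)$. For $\rho_j$ near $\rho_*$, we also have
\[
\sum_{i<j}\frac{\rho_{i+1}-\rho_i}{\rho_i}=-\ln\nu+O(1).
\]
Finally, $\nu^{-1}A_0(\rho_1)=1-\frac b2\nu\ln\nu+O(\nu)$ and $A_1(\rho_1)=\frac b2\nu\ln\nu+O(\nu)$. Hence $A(\rho_1)=1+O(\nu)$, and
\[
A(\rho_j)=j-\frac b{12}\nu\ln\nu+O(\nu).
\]
This is the required formula.\qed

\section{Averaging along the wave train}\label{a:avg}

We prove Lemma~\ref{avg}. Take closed discs $\mathcal U_1\Subset\mathcal U_2$ bounded by periodic orbits of $X_0$, such that the point $\rho_*$ of the section is interior to $\mathcal U_1$. By \eqref{H}, the profile stays in $\mathcal U_1$ for $x\le x_j+c/\nu$.

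On $\mathcal U_1$ we have $H_\nu-H_\nu(Y_-)\asymp|Y-Y_-|^2$. By \eqref{H}, this quantity changes by at least $c\nu|Y-Y_-|^2$ in each revolution. Hence $|Y-Y_-|\le Ce^{-c\nu(x_j-x)}$ for $x\le x_j$. This is the first assertion.

\emph{The stable line.} Let $\lambda\in B$. Modify $X_\nu$ by $O(\nu)$ outside $\mathcal U_1$ so that it equals $X_0$ near $\partial\mathcal U_2$. Then $\mathcal U_2$ is invariant. By \eqref{form}, the linear system over the modified flow has an exponential dichotomy. Its stable bundle is a line bundle in $\{\mathcal F<0\}$, and $\mathcal F$ is positive definite on its unstable bundle.

This line bundle is smooth in $(Y,\nu)$. Indeed, the backward flow contracts nearby lines towards it at a fixed exponential rate. At $\nu=0$ the base flow consists of periodic orbits around a center, so its derivatives in $(Y,\nu)$ grow only polynomially. For small $\nu$, the $C^r$ section theorem \cite[Theorem~3.5]{HPS} therefore applies to a fixed long-time map.

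On the stable line, $mq/p-\mu^-$ is thus a smooth function $g(Y,\nu)$ that vanishes at $Y_-$. The solution $Z$ satisfies $\mathcal F<0$ everywhere, in particular at $x_j+c/\nu$. By the dichotomy,
\[
\frac{p'}p-\mu^-=g(Y(x),\nu)+O\big(e^{-c(x_j-x)-c/\nu}\big)\qquad\text{for }x\le x_j .
\]
It remains to expand $\nu\int g$.

\emph{Averaging.} Let $\langle\cdot\rangle$ denote the mean over a periodic orbit of $X_0$. By the Morse lemma and Whitney's theorem on even functions, the means of smooth functions are smooth functions of $H_0$, including at the center. By \eqref{H},
\[
\langle X_1H_0\rangle=s\big\langle(v')^2/v\big\rangle .
\]
This function of $H_0$ has a simple zero at the center and is positive elsewhere. We may therefore define a smooth function $\varphi_0(H_0)$ by
\[
\varphi_0'=\frac{\langle g(\cdot,0)\rangle}{\langle X_1H_0\rangle}.
\]
Then $g(\cdot,0)-X_1\varphi_0$ has mean zero. In Morse coordinates, $X_0$ is a nonvanishing smooth multiple of the rotation field. So the equation $X_0\varphi_1=g(\cdot,0)-X_1\varphi_0$ has a smooth solution. Consequently,
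\[
X_\nu(\varphi_0+\nu\varphi_1)=\nu g-\nu^2g_1,
\]
where $g_1$ is smooth. It vanishes at $Y_-$, because $X_\nu$ and $g$ do. Integration along the profile gives
\[
\nu\int_{-\infty}^{x_j}g\,dx=\big[\varphi_0+\nu\varphi_1\big]_{Y_-}^{Y(x_j)}+\nu^2\int_{-\infty}^{x_j}g_1\,dx .
\]
We apply this step $N$ times. The final remainder is $\nu^{N+1}\int g_N$, which is $O(\nu^N)$ by the first assertion. Since $Y(x_j)$ is a smooth function of $(\rho_j,\nu)$, the lemma follows.\qed

\begin{thebibliography}{99}
\bibitem{BK} J. Bae and B. Kwon, Linear stability of solitary waves for the isothermal Euler--Poisson system, Arch. Ration. Mech. Anal. 243 (2022), 257--327.
\bibitem{CEKS} G. Chen, N. Eun, M.-J. Kang and Y. Shen, Uniform stability of oscillatory shocks for KdV--Burgers equation, arXiv:2602.22652.
\bibitem{CL} E. A. Coddington and N. Levinson, Theory of Ordinary Differential Equations, McGraw--Hill, 1955.
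\bibitem{DLL} X. Deng, S. Lafortune and Z. Liu, Orbital stability of smooth traveling solitary waves to the Fornberg--Whitham equation, arXiv:2605.19906.
\bibitem{DL} R. Duan and R. Li, Shock profiles for the Navier--Stokes--Fourier--Poisson system under the Boltzmann relation, arXiv:2609.36567.
\bibitem{DLZ} R. Duan, S. Liu and Z. Zhang, Ion-acoustic shock in a collisional plasma, J. Differential Equations 269 (2020); arXiv:1806.08501.
\bibitem{Fen} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979), 53--98.
\bibitem{HH} L. He and F. Huang, Nonlinear stability of large amplitude viscous shock wave for general viscous gas, J. Differential Equations 269 (2020).
\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{KKS} M.-J. Kang, B. Kwon and W. Shim, Long-time behavior towards shock profiles for the Navier--Stokes--Poisson system, arXiv:2411.09094.
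\bibitem{LY} Y. Li and Y. Yuan, Existence and stability of shock profiles for a one-dimensional full compressible Navier--Stokes--Poisson equations, arXiv:2610.04257.
\bibitem{MZ} C. Mascia and K. Zumbrun, Pointwise Green function bounds for shock profiles of systems with real viscosity, Arch. Ration. Mech. Anal. 169 (2003), 177--263.
\bibitem{MW} A. Matsumura and Y. Wang, Asymptotic stability of viscous shock wave for a one-dimensional isentropic model of viscous gas with density dependent viscosity, Methods Appl. Anal. 17 (2010), 279--290.
\bibitem{PSW} R. L. Pego, P. Smereka and M. I. Weinstein, Oscillatory instability of traveling waves for a KdV--Burgers equation, Phys. D 67 (1993), 45--65.
\bibitem{PW} R. L. Pego and M. I. Weinstein, Eigenvalues, and instabilities of solitary waves, Philos. Trans. Roy. Soc. London Ser. A 340 (1992), 47--94.
\bibitem{San} B. Sandstede, Stability of travelling waves, in Handbook of Dynamical Systems, Vol. 2, North-Holland, 2002, 983--1055.
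\bibitem{Shim} W. Shim, Spectral stability of shock profiles for the Navier--Stokes--Poisson system, arXiv:2601.20684.
\bibitem{Smith} H. L. Smith, Monotone Dynamical Systems, Amer. Math. Soc., 1995.
\bibitem{VY} A. Vasseur and L. Yao, Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier--Stokes equations with density dependent viscous coefficient, Commun. Math. Sci. 14 (2016).
\end{thebibliography}

\end{document}
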